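\documentclass[11pt,onecolumn,draftcls]{IEEEtran}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Entropy of Triangle-Free Graphs and Non-Linear Network Coding Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The guessing number of an undirected graph is the logarithm of the largest number of fixed points of a coding function on that graph. It never exceeds the vertex cover number $k$, and the corresponding network coding instance is solvable when the two are equal. Gadouleau, Richard and Fanchon proved that a triangle-free graph has a linear solution only if it is solvable by routing. In this paper, we remove the linearity assumption and we determine the limits of this classification. We obtain four main results. First, if a triangle-free graph on $n$ vertices is not solvable by routing, then its guessing number is at most $k - 2/(n-1)$ over every alphabet. Such a graph therefore has no solution of any kind, even asymptotically. Second, this gap is asymptotically optimal, including the constant $2$. Third, the classification fails, by an unbounded factor, for graphs in which every edge lies in at most one triangle. Fourth, we find all graphs $F$ such that the solvable graphs with no induced copy of $F$ are all solved by a partition into cliques. We also answer the analogous question for linear solvability, for every $F$ except $K_{2,3}$.
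\end{abstract}

\section{Introduction} \label{sec:intro}

\subsection{Background: solvability and triangle-free graphs}

In network coding \cite{ACLY00}, the nodes of a network may send functions of the messages they receive, whereas in routing they only relay them. The \textbf{solvability problem} is to decide whether some choice of functions meets all the demands. Riis \cite{Rii07} translated it into a question on fixed points. Each vertex of a graph $G$ holds one of $q$ symbols and updates it according to the symbols of its neighbours. The \textbf{guessing number} $g(G,q)$ is the logarithm in base $q$ of the largest possible number of fixed points, and its supremum over $q$ is the \textbf{entropy} $H(G)$. The entropy is also studied as the storage capacity of $G$, and $n - H(G)$ is the broadcast rate in index coding, where $n$ is the number of vertices \cite{Maz15, MMV19}. For an undirected graph, routing achieves the matching number $\mu(G)$, and no coding function exceeds the vertex cover number $k(G)$. The graph is solvable if $g(G,q) = k(G)$ for some $q$.

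The first \textbf{classification} of linearly solvable graphs is due to Gadouleau, Richard and Fanchon \cite[Theorem 7]{GRF16}: a triangle-free undirected graph has a linear solution if and only if $\mu(G) = k(G)$. This is equivalent to $G$ being vertex-full, that is, having a partition into $\alpha(G)$ cliques, where $\alpha(G)$ is the independence number. They also proved that strictly linearly solvable graphs with $\alpha(G) = 2$ are vertex-full, and that some linearly solvable graph is not vertex-full \cite[Theorems 8 and 5]{GRF16}. Their proof for triangle-free graphs uses linearity. This is a real restriction, since some networks only have non-linear solutions \cite{DFZ05}, and others have a capacity which is approached but never attained \cite{DFZ06}.

Christofides and Markstr\"om \cite{CM11} conjectured a formula for the entropy, which for \textbf{triangle-free graphs} is the fractional matching number $\mu^*(G) \le n/2$. This would have extended the classification to all coding functions, but it is false for triangle-free graphs \cite{BKL10, CDR16, BZ22}. It is now known that their entropy can be as large as $(1-o(1))n$ \cite{GH20, BSY22, HX23}. Upper bounds below $k(G)$ have been derived from Shannon inequalities for particular graphs, such as odd cycles and their complements \cite{CM11, BKL10}, graphs of small entropy \cite{Gad18}, and graphs with a suitable vertex partition \cite{MMV19}. To our knowledge, no such bound was available for all triangle-free graphs which are not solvable by routing.

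\subsection{Our approach and contribution}

As in \cite{GRF16}, we fix a maximum independent set $I$ and study the edges outside $I$. It is shown there that, in a triangle-free graph, a linear solution cannot use these edges. We prove a \textbf{quantitative version for arbitrary coding functions}: if the guessing number is within $\delta$ of $k(G)$, then these edges bring at most $\delta$ units of information to each vertex. Combining this with Hall's theorem and with several constructions, we obtain four main results.
\begin{enumerate}
	\item We prove in Theorem \ref{th:gap} that a triangle-free graph with $\mu(G) < k(G)$ satisfies
	$$
		k(G) - H(G) \ge \max\left\{ \frac{2}{n-1}, \ \frac{2(k(G) - \mu^*(G))}{k(G)-1} \right\}.
	$$
	Hence the classification of \cite{GRF16} holds for all coding functions, and even for asymptotic solvability (Theorem \ref{th:triangle_free}).

	\item Both bounds are attained by the pentagon, and we show in Theorem \ref{th:tight} that both are asymptotically optimal for large graphs. In particular, the smallest non-zero value of $k(G) - H(G)$ over triangle-free graphs on $n$ vertices is $(2+o(1))/n$.

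	\item In Theorem \ref{th:one_triangle}, we construct linearly solvable graphs in which every edge lies in at most one triangle, and whose partitions into cliques need arbitrarily many times $\alpha(G)$ parts.

	\item We prove in Theorem \ref{th:dichotomy} that all solvable graphs with no induced copy of $F$ are vertex-full if and only if $F$ is an induced subgraph of the path $P_4$, of the paw, or of the empty graph $E_3$. For linear solvability, the claw and the cycle $C_4$ join this list (Theorem \ref{th:claw}). The linear list is then complete, except that we do not decide the case $F = K_{2,3}$ (Theorem \ref{th:linear_dichotomy}).
\end{enumerate}

Section \ref{sec:upper} proves the upper bound on the entropy and deduces the classification. Section \ref{sec:tight} constructs the graphs which asymptotically meet that bound. Graphs with triangles are the subject of Section \ref{sec:beyond}.

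\section{Solvability of triangle-free graphs} \label{sec:upper}

\subsection{Definitions} \label{sec:definitions}

All graphs $G = (V,E)$ are finite, undirected and loopless, and $n = |V|$. We write $N(v)$ for the neighbourhood of $v$, $N(W)$ for the union of the neighbourhoods of the vertices in $W$, $G[W]$ for the subgraph induced by $W$, and $\bar{G}$ for the complement of $G$. Recall that $k(G) = n - \alpha(G)$. The least number of cliques which partition $V$ is $\cp(G)$, and $G$ is {\bf vertex-full} if $\cp(G) = \alpha(G)$.

Let $A$ be an alphabet of size $q \ge 2$. A {\bf coding function on $G$} is a map $f : A^V \to A^V$ such that each $f_v(x)$ only depends on $x_{N(v)}$. It is {\bf linear} if $A$ is a commutative ring with identity and each $f_v$ is a linear form. We set
$$
	g(G,q) := \max_f \log_q |\Fix(f)|, \qquad H(G) := \sup_{q \ge 2} g(G,q).
$$
A {\bf storage code} is a subset of $A^V$ on which $x_v$ is determined by $x_{N(v)}$ for every $v$. Every storage code is contained in the set of fixed points of some coding function on $G$. We shall use the following standard facts (see \cite[Section 2]{Gad18}): the entropy is additive over connected components, $H(G) \le H(G[W]) + |V \setminus W|$ for all $W \subseteq V$, and
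\begin{equation} \label{eq:chain}
	\mu(G) \le n - \cp(G) \le g(G,q) \le H(G) \le k(G).
\end{equation}

A {\bf solution} is a coding function with $q^{k(G)}$ fixed points. The graph $G$ is {\bf (linearly) solvable} if it has a (linear) solution over some alphabet. It is {\bf asymptotically solvable} if $H(G) = k(G)$, and {\bf solvable by routing} if $\mu(G) = k(G)$. In the last case, letting matched vertices copy each other gives a linear solution over every $\mathbb{Z}_q$.

\subsection{Edges inside a vertex cover} \label{sec:edges}

In this subsection, $G$ is triangle-free, $S$ is a minimum vertex cover, $I = V \setminus S$, and $N_I(W) := N(W) \cap I$. Fix $q$ and a coding function $f$ attaining $g(G,q)$, and let
$$
	\delta := |S| - g(G,q) \ge 0.
$$
Let $x$ be uniformly distributed on $\Fix(f)$. For $X, Y \subseteq V$, let $h(X)$ be the Shannon entropy of $x_X$ in base $q$, and let $h(X \mid Y) := h(X \cup Y) - h(Y)$. The function $h$ is monotone and submodular, and $h(X) \le |X|$. Moreover, $h(X \cup \{v\}) = h(X)$ whenever $N(v) \subseteq X$. In particular, $h(S) = h(V) = |S| - \delta$.

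\begin{lemma} \label{lem:local}
For all $v \in S$, we have $h(\{v\} \mid N_I(v)) \le \delta$.
\end{lemma}

\begin{proof}
Let $P = N_I(v)$, $B = N(v) \cap S$ and $R = S \setminus B$; note that $v \in R$. A vertex of $P$ has no neighbour in $I$, and it has none in $B$ because $G$ is triangle-free. All its neighbours are thus in $R$, whence $h(R \cup P) = h(R)$. Since $N(v) = B \cup P$, we also have $h(B \cup P \cup \{v\}) = h(B \cup P)$. The sets $R \cup P$ and $B \cup P \cup \{v\}$ have union $S \cup P$ and intersection $P \cup \{v\}$. By submodularity,
$$
	h(S \cup P) + h(P \cup \{v\}) \le h(R) + h(B \cup P) \le |R| + |B| + h(P) = |S| + h(P).
$$
The result follows, since $h(S \cup P) = |S| - \delta$.
\end{proof}

\begin{lemma} \label{lem:hall}
For all $W \subseteq S$, we have $|W| - |N_I(W)| \le (k(G[W]) + 1) \, \delta$.
\end{lemma}

\begin{proof}
Let $T$ be a minimum vertex cover of $G[W]$ and let $X = (S \setminus W) \cup N_I(W) \cup T$. Every vertex of $W \setminus T$ has all its neighbours in $X$, so $x_X$ determines $x_S$. Using Lemma \ref{lem:local},
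\begin{align*}
	|S| - \delta = h(X) &\le h(S \setminus W) + h(N_I(W)) + \sum_{v \in T} h(\{v\} \mid N_I(v))\\
	&\le |S| - |W| + |N_I(W)| + |T| \, \delta. \qedhere
\end{align*}
\end{proof}

\subsection{The entropy gap and the classification} \label{sec:gap}

\begin{theorem} \label{th:gap}
Let $G$ be a triangle-free graph with $\mu(G) < k(G)$. Then $k(G) \ge 3$ and
$$
	k(G) - H(G) \ge \max\left\{ \frac{2}{n-1}, \ \frac{2(k(G) - \mu^*(G))}{k(G)-1} \right\}.
$$
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{sec:edges} and write $k = k(G) = |S|$. Since $q$ is arbitrary, it is enough to prove both bounds for $\delta$. Let $d(W) := |W| - |N_I(W)|$ for $W \subseteq S$.

\begin{claim} \label{claim:deficient}
If $d(W) > 0$, then $|W| \ge 3$ and $\delta \ge d(W)/(|W|-1)$.
\end{claim}

\begin{proof}
The set $W$ contains an edge, for otherwise $(I \setminus N(W)) \cup W$ would be an independent set larger than $I$. Suppose that $W$ consists of the two ends of an edge. Each end has a neighbour in $I$, by maximality of $I$, and these neighbours are distinct as $G$ is triangle-free. This contradicts $d(W) > 0$. Thus $|W| \ge 3$, and so $W$ contains two non-adjacent vertices. Hence $k(G[W]) \le |W| - 2$, and Lemma \ref{lem:hall} applies.
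\end{proof}

No matching has $k$ edges, so by Hall's theorem some $W \subseteq S$ has $d(W) > 0$. In particular $k \ge 3$. If $W$ is minimal for inclusion, then $|N_I(W)| = |W| - 1$, and hence $2|W| - 1 \le n$. Claim \ref{claim:deficient} now gives $\delta \ge 1/(|W|-1) \ge 2/(n-1)$.

\begin{claim} \label{claim:fractional}
Some $W \subseteq S$ satisfies $d(W) \ge 2(k - \mu^*(G))$.
\end{claim}

\begin{proof}
By linear programming duality, $\mu^*(G)$ is the minimum weight of a fractional vertex cover. This minimum is attained by a cover with values in $\{0, 1/2, 1\}$ \cite{NT74}. Let $Z$ be the set where such a cover vanishes. Then $Z$ is independent and the cover equals $1$ on $N(Z)$, so
$$
	2\mu^*(G) \ge n - |Z| + |N(Z)|.
$$
The set $(I \setminus N(Z)) \cup (S \cap Z)$ is independent, whence $|S \cap Z| \le |I \cap N(Z)|$. Let $W = S \setminus N(Z)$. Then $N_I(W) \subseteq I \setminus Z$, and
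\begin{align*}
	d(W) &\ge |S| - |S \cap N(Z)| - |I| + |I \cap Z|\\
	&= (2k - n) + |Z| - |N(Z)| + \left( |I \cap N(Z)| - |S \cap Z| \right) \ge 2k - 2\mu^*(G). \qedhere
\end{align*}
\end{proof}

If $\mu^*(G) < k$, the second bound follows from the two claims and $|W| \le k$. Otherwise it is trivial.
\end{proof}

\begin{example}
The pentagon has $n = 5$, $k = 3$ and $H = \mu^* = 5/2$ \cite{CM11}. Both bounds in Theorem \ref{th:gap} are then equalities.
\end{example}

\begin{theorem} \label{th:triangle_free}
For a triangle-free graph $G$ on $n \ge 2$ vertices, the following are equivalent.
\begin{enumerate}
	\item $H(G) > k(G) - 2/(n-1)$.
	\item $G$ is asymptotically solvable.
	\item $G$ is solvable over some alphabet.
	\item $G$ is linearly solvable over $\mathbb{Z}_q$ for all $q \ge 2$.
	\item $G$ is solvable by routing.
	\item $G$ is vertex-full.
\end{enumerate}
\end{theorem}

\begin{proof}
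The last two properties are equivalent because $\cp(G) = n - \mu(G)$ in a triangle-free graph. Each of the properties 5, 4, 3, 2 implies the one listed before it. Finally, Property 1 implies Property 5 by Theorem \ref{th:gap}.
\end{proof}

Graphs with $\mu(G) = k(G)$ can be recognised in polynomial time \cite{Dem79}. Solvability and asymptotic solvability of triangle-free graphs can therefore be decided in polynomial time.

\section{Nearly solvable triangle-free graphs} \label{sec:tight}

\subsection{Graphs of low rank} \label{sec:rank}

For a graph $D$ with adjacency matrix $M$, let $\rho(D)$ be the rank of $\Id + M$ over $\GF(2)$. Our constructions start from the following known fact \cite{GH20, BSY22, HX23}. For completeness we give a proof, which follows the use of generalised Kneser graphs by Golovnev and Haviv \cite{GH20} and the polynomial method of Frankl and Wilson \cite{FW81}.

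\begin{lemma} \label{lem:seed}
For every $\eta > 0$, there is a triangle-free graph $D$ on $s$ vertices, one of which is isolated, such that $\rho(D) \le \eta s$.
\end{lemma}

\begin{proof}
Let $b \ge 2$ be a power of two. The vertices of $D$ are the subsets of size $3b/2 - 1$ of a set of size $3b-2$, and $u$ is adjacent to $v$ if $|u \setminus v| = b$. The sizes of the pairwise symmetric differences of three vertices sum to at most $2(3b-2) < 6b$, so $D$ has no triangle.

Let $z = |u \setminus v|$, so that $0 \le z < 2b$. The number of sets $T$ with $|T| < b$, $T \subseteq u$ and $T \cap v = \emptyset$ is $\sum_{j < b} \binom{z}{j}$. This is $1$ for $z = 0$. For $z \ge 1$ it has the parity of $\binom{z-1}{b-1}$, which by Lucas's theorem is odd exactly when $z = b$. Thus $\Id + M$ is a sum of matrices of rank at most one, indexed by the sets $T$ with $|T| < b$. We obtain
$$
	\rho(D) \le \sum_{j \le b} \binom{3b}{j} \le \left( \frac{27}{4} \right)^b, \qquad s = \binom{3b-2}{3b/2 - 1} \ge \frac{8^b}{12 b}.
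$$
Hence $\rho(D)/s \to 0$ as $b \to \infty$. Adding an isolated vertex increases $\rho(D)$ and $s$ by one.
\end{proof}

\subsection{Codes with a single parity check} \label{sec:parity}

Lemma \ref{lem:seed} provides graphs whose entropy is within $o(n)$ of the vertex cover number. We now reduce this difference to at most one.

\begin{definition} \label{def:layered}
Let $D$ be a graph with vertex set $U$, let $s = |U|$ and $r = \rho(D)$, and let $m \ge 1$. Let $S = U \times \{1,\dots,m\}$. We call $U \times \{j\}$ a {\bf layer} and $\{u\} \times \{1, \dots, m\}$ the {\bf fibre} of $u$. The graph $D_m$ has vertex set $S \cup J$, where $J$ is an independent set, and is defined as follows.
\begin{itemize}
	\item The vertices $(u,j)$ and $(v,j')$ are adjacent if $uv$ is an edge of $D$ and $j \ne j'$.
	\item For each layer, $J$ contains $r$ {\bf layer vertices}, whose neighbourhood is that layer.
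	\item For each ordered pair $(u,v)$ such that $uv$ is not an edge of $D$ (including $u = v$), $J$ contains a {\bf pair vertex}, whose neighbourhood is the union of the fibres of $u$ and $v$.
\end{itemize}
\end{definition}

\begin{proposition} \label{prop:parity}
If $D$ is triangle-free, then so is $D_m$. Moreover, $|J| \le rm + s^2$ and $g(D_m,2) \ge sm - 1$.
\end{proposition}

\begin{proof}
A triangle inside $S$ would project onto a triangle of $D$, and every vertex of $J$ has an independent neighbourhood. So $D_m$ is triangle-free. The bound on $|J|$ is clear.

Let $x_S \in \GF(2)^S$ be any vector of even weight, and let $\sigma_v = \sum_j x_{(v,j)}$. The pair vertex $(u,v)$ stores $\sigma_v$. Fix a basis of the row space of $\Id + M$. The $r$ layer vertices of layer $j$ store the inner products of these $r$ basis vectors with $(x_{(u,j)})_{u \in U}$. Each vertex of $J$ is then determined by its neighbours.

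The vertex $(u,j)$ can compute the following three sums, from its layer vertices, its pair vertices and its neighbours in $S$ respectively:
$$
	x_{(u,j)} + \sum_{v \in N_D(u)} x_{(v,j)}, \qquad \sum_{v \notin N_D(u)} \sigma_v, \qquad \sum_{v \in N_D(u)} \sum_{j' \ne j} x_{(v,j')}.
$$
They add up to $x_{(u,j)} + \sum_{v \in U} \sigma_v = x_{(u,j)}$. We thus have a storage code of size $2^{sm-1}$.
\end{proof}

\begin{example}
For $D = K_2$ we have $r = 1$ and two pair vertices. The graph $D_m$ is triangle-free, has $3m+2$ vertices and a vertex cover of size $2m$, and its guessing number is at least $2m-1$.
\end{example}

\subsection{Optimality of the entropy gap} \label{sec:optimal}

Let $G$ be triangle-free with $n < 2k$, where $k = k(G)$. Since $\mu(G) \le \mu^*(G) \le n/2$, the second bound of Theorem \ref{th:gap} gives $k - H(G) \ge (2k-n)/(k-1)$. The next theorem matches this. Its proof shares the alphabet between several codes, as in the fractional clique cover strategy \cite{CM11, BKL10}.

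\begin{theorem} \label{th:tight}
Let $0 < \varepsilon < 1$ and let $k$ be large enough in terms of $\varepsilon$. For every integer $n$ with $(1+\varepsilon)k \le n < 2k$, there is a triangle-free graph $G$ on $n$ vertices such that $k(G) = k$ and
$$
	k - H(G) \le (1 + \varepsilon) \frac{2k-n}{k}.
$$
\end{theorem}

\begin{proof}
Take $D$ from Lemma \ref{lem:seed} with $\eta = \varepsilon/4$. As $1 \le r < s/4$, we have $r \le s-2$. Let $m = \lfloor k/s \rfloor$, consider $D_m$, and let $Z$ be the fibre of an isolated vertex of $D$. Put
$$
	d = 2k - n, \qquad p = sm - |J|.
$$
We have $1 \le d \le (1-\varepsilon)k$ and $k \ge p \ge (1 - \varepsilon/4)k - s - s^2$. For large $k$, therefore,
\begin{equation} \label{eq:parameters}
	p \ge (1 - \varepsilon/2) k, \qquad p - d \ge \varepsilon k/2, \qquad m - s^2 \ge 2s/\varepsilon.
\end{equation}

We first match $J$ into $S$. There are at most $s^2 \le m$ pair vertices, each with a neighbour in every layer, so we can match them into distinct layers. Each layer then has at least $s - 2 \ge r$ unmatched vertices outside $Z$, to which we match its layer vertices. This leaves exactly $p$ unmatched vertices in $S$, of which at least $m - s^2$ are in $Z$.

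We use the alphabet $\GF(2)^p$, so that each vertex holds $p$ bits. On the vertices of $D_m$, the first $d$ bits carry $d$ independent copies of the code from Proposition \ref{prop:parity}. We call the other $p-d$ bits spare. The spare bits of the vertices in $S$ take arbitrary values, and those of a vertex in $J$ are a copy of those of its partner.

It remains to make the $p(p-d)$ spare bits of the unmatched vertices recoverable. By \eqref{eq:parameters}, at least $(m-s^2)(p-d) \ge sk \ge sp$ of them lie in $Z$. In each fibre other than $Z$, divide these bits into groups of size $p$, completing the last group with bits from $Z$ if necessary. The number of bits left in $Z$ is a multiple of $p$, and we divide them into groups of size $p$ as well. For each of the $p - d$ groups, add a new vertex which stores the bits of that group and is adjacent to the vertices holding them. Its neighbourhood lies in the union of $Z$ and one fibre, which is independent. So no triangle is created.

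The resulting graph has $sm + |J| + p - d = 2sm - d$ vertices, and $S$ is a vertex cover. It has a storage code of dimension
$$
	d(sm-1) + (p-d)sm = p \, sm - d
$$
over $\GF(2)$. Let $G$ be obtained by adding $k - sm$ isolated edges. Then $G$ has $2k - d = n$ vertices, $k(G) \le k$, and $g(G,2^p) \ge k - d/p$. Since $d < p$, \eqref{eq:chain} forces $k(G) = k$. Finally, $d/p \le (1+\varepsilon)d/k$ by \eqref{eq:parameters}.
\end{proof}

\begin{corollary} \label{cor:gap}
The minimum of $k(G) - H(G)$ over all triangle-free graphs on $n$ vertices which are not solvable by routing is $(2 + o(1))/n$.
\end{corollary}

\begin{proof}
The lower bound is Theorem \ref{th:gap}. For the upper bound, let $k = \lceil n/2 \rceil$ and take the graph on $2k-1$ vertices from Theorem \ref{th:tight}, adding an isolated vertex if $n$ is even. It has $\mu(G) < k$ and $k - H(G) \le (1+\varepsilon)/k \le 2(1+\varepsilon)/n$.
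\end{proof}

At the other end of the range, $n = \lceil (1+\varepsilon)k \rceil$ gives triangle-free graphs with $H(G) > k-1$ on which routing only achieves about $k/2$. Thus the last unit of entropy is essential in Theorem \ref{th:triangle_free}.

\section{Solvability of graphs with triangles} \label{sec:beyond}

\subsection{Linear solutions} \label{sec:linear}

The next definition expresses, in terms of coefficients, that the reduction of a linear coding function by $I$ is the identity \cite{GRF16}. It is also a normal form for the matrices in Haemers's rank bound \cite{Hae79}.

\begin{definition}
Let $I$ be an independent set of $G$ and $S = V \setminus I$. An {\bf $I$-representation} over a field $\mathbb{F}$ assigns to each $v \in S$ two vectors $a_v, b_v \in \mathbb{F}^I$, both vanishing outside $N(v) \cap I$, such that $a_v \cdot b_v = 1$, and $a_u \cdot b_v = 0$ for all distinct non-adjacent $u, v \in S$.
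\end{definition}

\begin{lemma} \label{lem:representation}
If $G$ has an $I$-representation over a finite field, then $G$ is linearly solvable over that field and $|I| = \alpha(G)$. Conversely, if $G$ is linearly solvable and $I$ is a maximum independent set, then $G$ has an $I$-representation over some finite field.
\end{lemma}

\begin{proof}
Given a representation, define for $i \in I$ and $u \in S$
$$
	f_i(x) = \sum_{v \in S} b_v(i) x_v, \qquad f_u(x) = \sum_{i \in I} a_u(i) x_i - \sum_{v \in N(u) \cap S} (a_u \cdot b_v) x_v.
$$
Any $x_S$ extends to a fixed point by setting $x_i = f_i(x)$ for $i \in I$. Thus $|S| \le g(G,q) \le k(G) \le |S|$.

Conversely, let $f$ be a linear solution over a ring $R$. Let $b_v(i)$ be the coefficient of $x_v$ in $f_i$, and let $a_u(i)$ be the coefficient of $x_i$ in $f_u$. There are $|R|^{|S|}$ fixed points, each determined by $x_S$, so every $x_S$ extends to a fixed point. When $x_S$ is the unit vector at $v$, we have $x_I = b_v$. If $u \in S$ is not adjacent to $v$ (possibly $u = v$), the equation $f_u(x) = x_u$ then reads $a_u \cdot b_v = x_u$. Reducing modulo a maximal ideal of $R$ yields the representation.
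\end{proof}

\begin{example} \label{ex:join}
Let $D$ be triangle-free on $s$ vertices with $r = \rho(D) < s/2$. Choose $\xi_u, \zeta_u \in \GF(2)^r$ such that $\xi_u \cdot \zeta_v = (\Id + M)_{uv}$ for all $u,v$. Join every vertex of $D$ to every vertex of a new independent set $I$ of size $r$. The vectors $a_u = \xi_u$ and $b_u = \zeta_u$ form an $I$-representation, so the resulting graph is linearly solvable and has independence number $r$. It is not vertex-full, as covering $D$ takes at least $s/2$ cliques. This is the construction of \cite[Theorem 5]{GRF16}, where $D$ is the Clebsch graph and the field is $\GF(3)$.
\end{example}

\subsection{Graphs with at most one triangle on each edge} \label{sec:one_triangle}

Example \ref{ex:join} has many triangles on each edge of $D$. We now show that one triangle per edge is enough.

\begin{theorem} \label{th:one_triangle}
For every $C \ge 1$, there is a graph $G$, linearly solvable over $\GF(2)$, such that every edge of $G$ lies in at most one triangle and $\cp(G) > C \alpha(G)$.
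\end{theorem}

\begin{proof}
Take $D = (U, E_D)$ from Lemma \ref{lem:seed} with $r = \rho(D) \le s/(4C)$. Orient its edges arbitrarily and let $\xi_u, \zeta_u$ be as in Example \ref{ex:join}. For an integer $c \ge 1$, let $\Lambda$ be the set of pairs $(T,y)$, where $T$ is a $c$-subset of $\{1,\dots,2c\}$ containing $1$ and $y \in \{0,1\}^c$. As $|\Lambda| = 2^{c-1} \binom{2c}{c}$, we can choose $c$ so that $|E_D| 4^c < r |\Lambda|$. Writing $\bar{T}$ for the complement of $T$ and reading coordinates in increasing order, define the subcubes
$$
	P(T,y) = \{z \in \{0,1\}^{2c} : z_T = y\}, \qquad Q(T,y) = \{z \in \{0,1\}^{2c} : z_{\bar{T}} = y\}.
$$
The intersection $P(T,y) \cap Q(T,y')$ is a single point. Every other intersection of two of these subcubes, distinct or not, has even size. Indeed, $T \cup T'$ has at most $2c-1$ elements, $\bar{T} \cup \bar{T}'$ misses $1$, and $T \cup \bar{T}'$ misses an element unless $T = T'$. In each of these cases some coordinate is unconstrained.

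The graph $G$ has vertex set $S \cup I_1 \cup I_2$, where
$$
	S = U \times \Lambda, \qquad I_1 = E_D \times \{0,1\}^{2c}, \qquad I_2 = \Lambda \times \{1,\dots,r\}.
$$
The set $I = I_1 \cup I_2$ is independent, and the edges are as follows.
\begin{itemize}
	\item $(u,T,y)$ is adjacent to $(v,T,y')$ if $uv \in E_D$ and $y \ne y'$.
	\item If $e$ is oriented from $u$ to $v$, then $(e,z) \in I_1$ is adjacent to all $(u,T,y)$ with $z \in P(T,y)$ and to all $(v,T,y)$ with $z \in Q(T,y)$.
	\item $(T,y,l) \in I_2$ is adjacent to $(u,T,y)$ for all $u \in U$.
\end{itemize}

\begin{claim}
Every edge of $G$ lies in at most one triangle.
\end{claim}

\begin{proof}
The graph $G[S]$ is triangle-free because $D$ is, and each vertex of $I_2$ has an independent neighbourhood. So every triangle consists of a vertex $(e,z) \in I_1$, with $e$ oriented from $u$ to $v$, and two vertices $(u,T,y)$ and $(v,T,y')$ such that $z_T = y$ and $z_{\bar{T}} = y'$. Any two of these three vertices determine the third.
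\end{proof}

\begin{claim}
$G$ has an $I$-representation over $\GF(2)$.
\end{claim}

\begin{proof}
Let $w = (u,T,y)$. On $I_1$, both $a_w$ and $b_w$ are the indicator vector of $N(w) \cap I_1$. On $I_2$, let $a_w(T,y,l) = \xi_u(l)$ and $b_w(T,y,l) = \zeta_u(l)$, the other entries being zero.

Now let $w' = (v,T',y')$. The contribution of $I_1$ to $a_w \cdot b_{w'}$ is the parity of $|N(w) \cap N(w') \cap I_1|$. By the intersection sizes above, it is $1$ exactly when $uv \in E_D$ and $T = T'$. The contribution of $I_2$ is $1$ exactly when $(T,y) = (T',y')$ and either $u = v$ or $uv \in E_D$. Adding the two, $a_w \cdot b_{w'} = 1$ exactly when $w$ and $w'$ are equal or adjacent.
\end{proof}

By Lemma \ref{lem:representation}, $G$ is linearly solvable and $\alpha(G) = |I| < 2r|\Lambda| \le |S|/(2C)$. A clique has at most two vertices in $S$, so $\cp(G) \ge |S|/2 > C\alpha(G)$.
\end{proof}

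\subsection{Forbidden induced subgraphs} \label{sec:forbidden}

A graph is {\bf $F$-free} if it has no induced subgraph isomorphic to $F$. We write $P_t$, $C_t$ and $E_t$ for the path, the cycle and the empty graph on $t$ vertices, and $+$ for disjoint union. The {\bf claw} is $K_{1,3}$, the {\bf paw} is a triangle with a pendant edge, and the {\bf diamond} is $K_4$ minus an edge.

We begin with two further classes in which linear solvability can be classified. Graphs with $\alpha(G) = 2$ are claw-free, so this extends \cite[Theorem 8]{GRF16}. The last step of the proof is the usual argument for graphs of minrank two \cite{Pee96}.

\begin{theorem} \label{th:claw}
A graph which is $C_4$-free or claw-free is linearly solvable if and only if it is vertex-full.
\end{theorem}

\begin{proof}
Vertex-full graphs are linearly solvable, by placing one parity check on each clique. Conversely, take an $I$-representation of $G$, where $I$ is a maximum independent set. Say that $i \in I$ is active at $v \in S$ if $a_v(i) b_v(i) \ne 0$. Every $v \in S$ has an active neighbour, since $a_v \cdot b_v = 1$. Say that distinct non-adjacent $u, v \in S$ clash if some $i$ is active at both. It suffices to choose an active neighbour $\varphi(v)$ of each $v \in S$ so that clashing vertices make different choices. Indeed, the sets $\{i\} \cup \varphi^{-1}(i)$ then partition $V$ into $\alpha(G)$ cliques.

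Suppose that $u$ and $v$ clash, with $i$ active at both. Since $a_u \cdot b_v = 0$, there is $j \ne i$ with $a_u(j) b_v(j) \ne 0$, and $u, i, v, j$ is an induced cycle. If $G$ is $C_4$-free, there is thus no clash and we are done.

If $G$ is claw-free, then $N(u) \cap I = N(v) \cap I = \{i,j\}$. From $a_v \cdot b_u = 0$ we also get $a_v(j) b_u(j) \ne 0$, so $j$ is active at $u$ and $v$. Hence in a non-trivial component of the graph of clashes, all vertices have the same two neighbours $i,j$ in $I$, both active. We only need to show that this component is bipartite. Its vectors lie in the plane $\mathbb{F}^{\{i,j\}}$. If $v$ clashes with $u$ and $w$, then $a_u$ and $a_w$ are both orthogonal to $b_v \ne 0$, so they are proportional. An odd cycle would then give clashing vertices $u,v$ with $a_u$ proportional to $a_v$. This is impossible, as $a_u \cdot b_v = 0$ and $a_v \cdot b_v = 1$.
\end{proof}

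The next lemma rules out almost every other $F$.

\begin{lemma} \label{lem:candidates}
If all linearly solvable $F$-free graphs are vertex-full, then $F$ is an induced subgraph of $P_4$, of the paw, or of $K_{2,3}$.
\end{lemma}

\begin{proof}
We use three linearly solvable graphs which are not vertex-full. By hypothesis, $F$ is an induced subgraph of each.

The graph $G_1$ is given by Theorem \ref{th:one_triangle}. It is $K_4$-free and diamond-free.

The graph $G_2$ is given by Example \ref{ex:join}. Any induced subgraph of $G_2$ with a triangle meets both $D$ and $I$, so its complement is disconnected. Hence $G_2$ is $(K_3 + K_1)$-free and $\bar{P}_5$-free.

For $G_3$ we use the thirteen vectors of Yu and Oh \cite{YO12}. These are the unit vectors $e_j$ of $\mathbb{Z}^3$, the vectors $e_{j+1} \pm e_{j+2}$ (indices modulo $3$), and the vectors $(1, \pm 1, \pm 1)$. Let $\Gamma$ be their orthogonality graph. We recall why it is not $3$-colourable. If $e_j$ has colour $j$, then for some sign $t_j$ the vector $e_{j+1} + t_j e_{j+2}$ has colour $j+1$, while $e_{j+1} - t_j e_{j+2}$ has colour $j+2$. For any signs $t'_1, t'_2, t'_3$ with product $-1$, one of the vectors $(1,\pm 1, \pm 1)$ is orthogonal to all three vectors $e_{j+1} + t'_j e_{j+2}$. Taking $t' = t$ or $t' = -t$, we find a vertex with neighbours of all three colours.

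By the sparse incomparability lemma \cite{NR89, NZ04}, every graph which is not $3$-colourable admits a homomorphism from a graph of arbitrarily large girth which is not $3$-colourable. Let $\psi : \Gamma' \to \Gamma$ be such a homomorphism, where $\Gamma'$ has girth at least $6$. Let $G_3$ be the complement of $K_3 + \Gamma'$, and let $I$ be the vertex set of the $K_3$. Since $\psi(v) \cdot \psi(v) \in \{1,2,3\}$, the vectors $a_v = \psi(v)$ and $b_v = \psi(v)/(\psi(v) \cdot \psi(v))$ form an $I$-representation over $\GF(5)$. So $G_3$ is linearly solvable, with $\alpha(G_3) = 3 < \cp(G_3)$. Its complement has no induced $K_4$, diamond, paw, $C_4$, $C_5$ or $K_3 + K_3$.

Of the eleven graphs on four vertices, $G_1$ excludes two, $G_2$ one and $G_3$ four. Hence any four vertices of $F$ induce $P_4$, the paw, the claw or $C_4$. Every graph on at most three vertices is an induced subgraph of the paw or the claw, so we are done if $F$ has at most four vertices.

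Suppose that $F$ has five vertices. Any four vertices of $\bar{F}$ induce $P_4$, $P_3 + K_1$, $K_3 + K_1$ or $K_2 + K_2$. So $\bar{F}$ has maximum degree at most two and no $C_4$, and any four of its vertices span at least two edges. This leaves $\bar{F} \in \{C_5, P_5, K_3 + K_2\}$. The first is excluded by $G_3$ and the second by $G_2$, whence $F = K_{2,3}$.

Finally, suppose that $F$ has at least six vertices. By the previous case, any five vertices of $\bar{F}$ induce $K_3 + K_2$. Any six then induce $K_3 + K_3$, which is excluded by $G_3$.
\end{proof}

\begin{theorem} \label{th:dichotomy}
For any graph $F$, the following are equivalent.
\begin{enumerate}
	\item All asymptotically solvable $F$-free graphs are vertex-full.
	\item All solvable $F$-free graphs are vertex-full.
	\item $F$ is an induced subgraph of $P_4$, of the paw, or of $E_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
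Property 1 clearly implies Property 2. Assume Property 2, and let $L$ be the line graph of the Petersen graph. It is claw-free and $C_4$-free, with $15$ vertices and $\alpha(L) = 5$. Its maximal cliques are ten triangles, and each vertex lies in two of them. Give each vertex one bit for each of its two triangles, and impose a parity check on each triangle. This is a storage code of size $2^{20} = 4^{k(L)}$ over an alphabet of size $4$, so $L$ is solvable. It is not vertex-full, because the Petersen graph has no vertex cover of size five. Thus $F$ is claw-free and $C_4$-free. By Lemma \ref{lem:candidates}, $F$ is then $P_4$, the paw, or a graph on at most three vertices. Property 3 follows.

Now assume Property 3, and let $G$ be asymptotically solvable and $F$-free. There are three cases.
\begin{itemize}
	\item $G$ is $P_4$-free. Then it is perfect \cite{Sei74}, and hence vertex-full.

	\item $G$ is paw-free. Each component is asymptotically solvable, by additivity, and is triangle-free or complete multipartite \cite{Ola88}. It is vertex-full by Theorem \ref{th:triangle_free} in the first case, and because it is perfect in the second.

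	\item $G$ is $E_3$-free. This case is known \cite{BKL10, CM11}. If $\bar{G}$ is bipartite, then $G$ is vertex-full. Otherwise $\alpha(G) = 2$ and $\bar{G}$ has an induced cycle of length $2l+1$ with $l \ge 2$. The complement of that cycle has entropy $2l - 1 - 1/l$ \cite{CM11}. So $H(G) \le n - 2 - 1/l < k(G)$, a contradiction. \qedhere
\end{itemize}
\end{proof}

\begin{theorem} \label{th:linear_dichotomy}
Let $F \ne K_{2,3}$. All linearly solvable $F$-free graphs are vertex-full if and only if $F$ is an induced subgraph of $P_4$, of the paw, of the claw, or of $C_4$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems \ref{th:claw} and \ref{th:dichotomy}. Necessity follows from Lemma \ref{lem:candidates}, since each proper induced subgraph of $K_{2,3}$ is an induced subgraph of the claw or of $C_4$.
\end{proof}

We do not know whether all linearly solvable $K_{2,3}$-free graphs are vertex-full.

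\end{document}
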